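\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\exc}{exc}
\newcommand{\oT}[1]{\overline{\Teich(#1)}}
\newcommand{\cS}{\mathcal S}
\newcommand{\oS}{\overline{\mathcal S}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Bottlenecks between Weil-Petersson strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minsky and Modami conjectured that when two multicurves fill a surface, a single compact set meets every Weil-Petersson geodesic between their strata. We disprove this on every surface of complexity at least three, and show that it becomes true at distance four in the curve complex.
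\end{abstract}

\maketitle

\section{Introduction}

In a Hadamard manifold of pinched negative curvature, the geodesics joining two diverging rays all pass through one compact set, and so any two points at infinity are the ends of a geodesic. The Weil-Petersson (WP) metric on Teichm\"uller space is negatively curved, but its completion is not locally compact and may contain flats. How much of the classical picture survives has been examined in \cite{bmm1,bmm2,mod,mimo}.

A {\em bottleneck} for two subsets of the completion $\oT{S}$ is a compact set meeting every geodesic segment from one subset to the other. Brock, Masur and Minsky \cite[Theorem 1.3]{bmm1} proved that a recurrent ray can be joined by a geodesic to any other infinite ray. Minsky and Modami \cite[Theorem 1.2]{mimo} found bottlenecks for rays strongly asymptotic to the thick parts of two strata $\cS(\omega)$ and $\cS(\omega')$, assuming that $\omega$ and $\omega'$ fill $S$ and that each bounds a subsurface whose complement consists of annuli and pairs of pants. They conjectured \cite[Conjecture 1.1]{mimo} that the entire strata $\cS(\omega)$ and $\cS(\omega')$ have a bottleneck whenever the multicurves $\omega$ and $\omega'$ fill. For two curves, filling means having distance at least three in the curve complex $\cC(S)$. We disprove the conjecture and find the distance at which it becomes true.
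\medskip

\noindent{\bf Theorem~\ref{thm:main}.} {\em Let $S$ have complexity at least three. The strata of two curves at distance at least four in $\cC(S)$ have a bottleneck, and at distance at least five it can be chosen in $\Teich(S)$. Both bounds are sharp. In particular, there are filling curves whose strata have no bottleneck.}
\medskip

Theorem~\ref{thm:strata} is a finer statement for multicurves on any surface. It decides exactly when a bounded set meets all the geodesics. For compact sets it leaves one borderline configuration undecided, which includes distance three in complexity two. The same criterion gives a bottleneck, and a connecting geodesic, for a ray with minimal filling ending lamination and any infinite ray with a different ending lamination (Theorem~\ref{thm:rays}). No recurrence is assumed.

Our method comes from the work of Brock, Leininger, Modami and Rafi \cite{blmr} on limit sets. They compare a geodesic in $\Teich(S)$ with a product geodesic in a stratum, and control the length and twisting of the curve defining the stratum separately. Here that comparison produces the counterexamples, and it also drives the proof that bottlenecks exist.

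\section{Preliminaries}

\begin{notation}
The surface $S$ is connected, oriented and of finite type, with complexity $\xi(S)=\dim_{\mathbb C}\Teich(S)\ge1$. Curves are essential, nonperipheral and simple. Two curves are {\em disjoint} if their intersection number is zero, and otherwise they {\em cross}. Unless we say otherwise, constants, including those in $O(1)$, depend only on $S$. We write $[a]_K$ for $a$ if $a\ge K$ and for $0$ if $a<K$. We fix a basepoint $o\in\Teich(S)$.
\end{notation}

\noindent{\bf Weil-Petersson metric.}
We write $d$ for WP distance and $[x,y]$ for the geodesic from $x$ to $y$. The completion $\oT S$ is a $\CAT(0)$ space. It is the union of the strata $\cS(\sigma)$ of surfaces whose set of nodes is the multicurve $\sigma$. The closure $\oS(\sigma)$ is convex, and is isometric to the product of the completed Teichm\"uller spaces of the components of $S\setminus\sigma$. The Dehn twist about $\gamma$ fixes $\oS(\gamma)$ pointwise. By {\em non-refraction}, the nodes at an interior point of a geodesic are exactly the nodes common to its endpoints. See \cite{mas,dw,wol03}.

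We use three facts about complete $\CAT(0)$ spaces \cite[II.2, II.8]{bh}. The distance to a convex set is a convex function. Points dividing $[x,y]$ and $[x',y']$ in the same ratio are at distance at most
\begin{equation}\label{eq:fellow}
\max\{d(x,x'),d(y,y')\}.
\end{equation}
If $z_n\to z$ and $x_n$ goes to infinity within bounded distance of a ray $r$, then $[z_n,x_n]$ converges to the ray from $z$ asymptotic to $r$. By \eqref{eq:fellow}, a bottleneck for two strata is a bottleneck for their closures, so we work with the closures.
\medskip

\noindent{\bf Length functions.}
For a curve $\gamma$ let $\ell_\gamma$ be its hyperbolic length and put
\[ f_\gamma(x)=d(x,\oS(\gamma)). \]
Then $f_\gamma^2\le2\pi\ell_\gamma$, and $\ell_\gamma$ tends to $0$ uniformly with $f_\gamma$ \cite[\S\S1.2--1.3]{wol08}. On a hyperbolic surface let $P_\gamma(w)=\sum e^{-2d_{\mathbb H}(w,\tilde\gamma)}$, where the sum is over the lifts $\tilde\gamma$ of the geodesic $\gamma$.

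\begin{thm}[Wolpert {\cite[\S1.2]{wol08}}]\label{thm:wolpert}
For every harmonic Beltrami differential $\nu$,
\[ \int|\nu|^2P_\gamma\,dA\le3\pi\Hess\ell_\gamma(\nu,\nu)\le48\int|\nu|^2P_\gamma\,dA \]
and $d\ell_\gamma(\nu)^2\le2\ell_\gamma\Hess\ell_\gamma(\nu,\nu)$.
\end{thm}

\noindent{\bf Curve complexes, markings, and projections.}
Our references are \cite{mm1,mm2}. A {\em domain} is a connected essential subsurface of complexity at least one, possibly $S$ itself. A {\em subsurface} is a domain or an essential annulus. For an annulus $W$, both $\partial W$ and ``a curve in $W$'' mean its core. A curve in a domain is nonperipheral there. A multicurve {\em cuts} $W$ if it cannot be isotoped off $W$. Two subsurfaces are disjoint, nested, or {\em overlap}, meaning that the boundary of each cuts the other. Thus $\partial W$ cuts a domain $V$ exactly when $W$ overlaps $V$ or is properly nested in it.

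A {\em Bers marking} of $x\in\oT S$ has as its base a pants decomposition of uniformly bounded length containing the nodes, and has a shortest transversal for each base curve that is not a node. It defines a projection $\pi_W(x)$ to $\cC(W)$, unless $W$ is an annulus about a node. We choose one vertex in each projection. We write $d_W$ for the distance between projections, $[x,y]_W$ for a geodesic joining them, and
\[ (x|y)^W_z=\tfrac12\big(d_W(z,x)+d_W(z,y)-d_W(x,y)\big). \]
Here $x,y,z$ may be points of $\oT S$ or multicurves. An annulus is denoted by its core. We will use the following standard facts.

\begin{enumerate}[(P1)]
\item The complexes $\cC(W)$ are uniformly hyperbolic. If the curves $\alpha,\beta$ cut $W$, then $d_W(\alpha,\beta)=O(1+i(\alpha,\beta))$. Hence $d_W(o,\cdot)$ has a bound independent of $W$ at a fixed multicurve, and on a compact subset of $\Teich(S)$.

\item There is $C_0$ such that $\pi_W(x)$ is within $C_0$ of the projection of any base curve of $x$ that cuts $W$. If $\pi_W(x)$ is defined, then $\pi_W$ is defined and within $C_0$ of $\pi_W(x)$ on a neighborhood of $x$.

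\item There is $M_0$ with two properties. If $U\subsetneq V$ are domains and $d_U(x,y)>M_0$, then some vertex of $[x,y]_V$ does not cut $U$ \cite[Theorem 3.1]{mm2}. If $W$ and $W'$ overlap, then $\min\{d_W(x,\partial W'),d_{W'}(x,\partial W)\}\le M_0$ \cite{beh}. These, together with the annular case of \cite[Theorem 3.1]{mm2}, give $M_1$ such that whenever $\partial W$ cuts a domain $V$,
\begin{equation}\label{eq:freeze}
d_V(\partial W,[x,y]_V)>M_1\quad\Longrightarrow\quad d_W(x,y)\le M_1.
\end{equation}

\item There is $K_0$ such that for $K\ge K_0$, up to multiplicative and additive errors depending on $K$,
\[ d(x,y)\asymp\sum_U[d_U(x,y)]_K,\qquad d(x,\oS(\sigma))\asymp\sum_{U\text{ cut by }\sigma}[d_U(x,\sigma)]_K. \]
The sums are over domains. The first formula combines \cite{bro} and \cite[Theorem 6.12]{mm2}. The second follows on extending $\sigma$ by the projections of $x$ to the components of $S\setminus\sigma$, as in \cite[\S2]{bm08}.

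\item Any three points have a {\em centroid} $m(x,y,z)$. This is a maximally noded surface whose projection to each domain $U$ is within $O(1)$ of all three sides of the triangle with vertices $\pi_U(x),\pi_U(y),\pi_U(z)$ \cite[\S3]{bm11}.
\end{enumerate}

Suppose that $d_U(x,y)\le C+\sum_{i=1}^3d_U(x_i,y_i)$ for all $U$ in a family $\mathcal U$ of domains. If $K\ge2C+6K_0$, then every nonzero term $[d_U(x,y)]_K$ with $U\in\mathcal U$ is at most $6\max_i[d_U(x_i,y_i)]_{K_0}$. So (P4) gives
\begin{equation}\label{eq:compare}
\sum_{U\in\mathcal U}[d_U(x,y)]_K=O\Big(1+\sum_i d(x_i,y_i)\Big).
\end{equation}
In particular the centroid is a coarsely Lipschitz function of its arguments.

\begin{lem}\label{lem:infinite}
A sequence of distinct curves has a subsequence $\gamma_n$ for which there is a subsurface $W$, cut by every $\gamma_n$, with $d_W(o,\gamma_n)\to\infty$.
\end{lem}
\begin{proof}
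Pass to a Hausdorff limit and choose a minimal sublamination $\lambda$. If $\lambda$ is a closed curve, the $\gamma_n$ cross it at angles tending to zero, and we take the annulus about $\lambda$. Otherwise let $W$ be the domain filled by $\lambda$. We follow the Kobayashi--Luo argument in \cite{mm1}. If the distances were bounded, we could join an arc or curve of $\gamma_n\cap W$ to a fixed curve by paths of a fixed length in the arc and curve graph of $W$. A Hausdorff limit of arcs or curves in $W$ that does not cross $\lambda$ must contain $\lambda$. Moving along the paths, we would find that the fixed curve contains $\lambda$, which is absurd.
\end{proof}

\noindent{\bf Ending lamination.}
The ending lamination of a WP ray is the union of the curves whose lengths tend to zero and the supports of the {\em ending measures}, which are the projective limits of sequences of distinct Bers curves along the ray \cite{bmm1}. A curve of bounded length along the ray has zero intersection with every ending measure \cite[Corollary 2.12]{bmm1}. The boundary of $\cC(S)$ is the space of minimal filling laminations. A sequence of curves converges to such a lamination $\lambda$ exactly when all its projective accumulation points are supported on $\lambda$ \cite{kla}.

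\subsection{Twisting along segments of bounded length}
The following is a restatement of \cite[Corollary 4.10]{mod}; see also \cite[Theorem 2.6]{blmr}.

\begin{thm}\label{thm:modami}
Given $\ep,T>0$ there is $N$ such that if $[x,y]\subset\Teich(S)$ has length at most $T$ and $\ell_\delta\ge\ep$ along it, then $d_\delta(x,y)\le N$.
\end{thm}

\section{Bottlenecks between strata}

\begin{thm}\label{thm:main}
Let $S$ have complexity at least three. The strata of two curves at distance at least four in $\cC(S)$ have a bottleneck, and at distance at least five it can be chosen in $\Teich(S)$. Both bounds are sharp. In particular, there are filling curves whose strata have no bottleneck.
\end{thm}

We outline the proof. Although $\omega$ and $\omega'$ fill, a subsurface in the complement of $\omega$ can be disjoint from one in the complement of $\omega'$. Motions in these two subsurfaces are then independent, and product geodesics show that they can be used to avoid any compact set. This gives the counterexamples in \S\ref{sec:examples}.

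If there is no such pair, a geodesic must undo the large projections of its initial point before it acquires those of its terminal point. We look for the bottleneck at the moment in between. The difficulty is that the geodesic might have large projections at that moment which belong to neither endpoint. We exclude this for domains in \S\ref{sec:excursions}, and for annuli whose cores are not short in \S\ref{sec:twist}. Rafi proved estimates of this kind for Teichm\"uller geodesics \cite{raf05,raf14}. The WP estimates in \cite{bmm2,mod,mimo} restrict the end invariants, so we prove what we need. In \S\ref{sec:shadows} we turn the estimates into a criterion for bottlenecks, which we apply in \S\ref{sec:final}.

\subsection{Product geodesics and counterexamples}\label{sec:examples}

A curve is {\em free} for a multicurve $\omega$ if it is disjoint from $\omega$ and is not a component of $\omega$.

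\begin{prop}\label{prop:negative}
Let $\omega,\omega'$ be nonempty multicurves and let $Y$ be a domain not cut by $\omega$.
\begin{enumerate}[(1)]
\item If $Y$ is disjoint from a domain $Y'$ not cut by $\omega'$, then no bounded set meets every geodesic from $\oS(\omega)$ to $\oS(\omega')$.
\item If some curve $\alpha'$ that is free for $\omega'$ does not cut $Y$, then the strata have no bottleneck.
\item If $Y'$ is a domain not cut by $\omega'$, and some curve $\delta$ cuts neither $Y$ nor $Y'$, then the strata have no bottleneck in $\Teich(S)$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix an infinite ray $r_Y$ in $\Teich(Y)$, such as half of a pseudo-Anosov axis \cite{dw}. Write $\oS(\partial Y)=\oT Y\times Q$. We call the rays $t\mapsto(r_Y(t),q)$, for $q\in Q$, {\em $Y$--rays}. Any two of them are at constant distance. If a multicurve $\sigma$ does not cut $Y$, then a suitable $q$ gives a $Y$--ray in $\oS(\sigma)$. So every $Y$--ray stays within bounded distance of $\oS(\sigma)$.

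(1) The product $\oS(\partial Y\cup\partial Y')$ contains a flat quadrant $F(s,t)=(r_Y(s),r_{Y'}(t),q)$, whose edges are a $Y$--ray and a $Y'$--ray. Choose $x_n\in\oS(\omega)$ and $y_n\in\oS(\omega')$ within a constant $c$ of $F(n,0)$ and $F(0,n)$. By \eqref{eq:fellow}, the distance from $F(0,0)$ to $[x_n,y_n]$ is at least $n/\sqrt2-c$.

(2) Let $r_0\subset\oS(\omega)$ and $r_1\subset\oS(\alpha')$ be $Y$--rays, and let $D$ be the Dehn twist about $\alpha'$. It fixes $r_1$ and preserves $\oS(\omega')$. Choose $y\in\cS(\omega')$ and let $r$ be the ray from $y$ asymptotic to $r_1$. Then $D^nr$ is asymptotic to $r_1$, hence to $r_0$, so it is the limit of the segments $[D^ny,r_0(j)]$ as $j\to\infty$. A bottleneck $\cK$ would therefore contain a point $D^nr(t_n)$ for each $n$.

The $t_n$ are bounded, because $d(D^ny,y)\le2f_{\alpha'}(y)$. Pass to a subsequence so that $r(t_n)\to p$ and $D^nr(t_n)\to p'$. Then $D^np\to p'$. By non-refraction $\alpha'$ is not a node of $p$, so $f_{\alpha'}(p')=f_{\alpha'}(p)>0$. By (P2), $\pi_{\alpha'}(D^np)$ is bounded along the subsequence. This is impossible, since $D$ acts on $\cC(\alpha')$ with positive translation length.

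(3) Take a $Y$--ray $r_0\subset\oS(\omega)$ and a $Y'$--ray $r_0'\subset\oS(\omega')$. Both stay within bounded distance of $\oS(\delta)$. If the segments $[r_0(n),r_0'(n)]$ all met a compact subset of $\Teich(S)$, a subsequence would converge to a line through a point of $\Teich(S)$. On this line $f_\delta$ is bounded and convex, so it is a positive constant. The line and its projection to $\oS(\delta)$ then bound a flat strip \cite[II.2.12--13]{bh}. This contradicts the negative curvature of $\Teich(S)$.
\end{proof}

For the next two examples let $\xi(S)\ge3$. Let $Z\subset S$ be a one-holed torus if $S$ has positive genus, and a disk with three punctures otherwise. Its complement $Y$ is a domain. Fix a curve $\delta$ in $Z$. Exactly one component $V$ of $S\setminus\delta$ is a domain, and every curve other than $\delta$ cuts $V$.

\begin{example}[Distance three]\label{ex:three}
Let $\omega$ be a curve in $Z$ crossing $\delta$, and let $\omega'$ be a curve in $V$ with $d_V(\omega,\omega')$ large. By (P1), no curve that cuts $V$ is disjoint from both $\omega$ and $\omega'$. Since $\delta$ crosses $\omega$, the two curves fill. The path $\omega,\partial Y,\delta,\omega'$ shows that their distance is three. Proposition~\ref{prop:negative}(2), with $\alpha'=\delta$, shows that their strata have no bottleneck.
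\end{example}

\begin{example}[Distance four]\label{ex:four}
Let $Y',Z'$ be the images of $Y,Z$ under a high power of a pseudo-Anosov map of $V$. Then $d_V(\partial Y,\partial Y')$ is large, so every curve not cutting $Z$ crosses every curve not cutting $Z'$. Choose curves $\omega$ in $Z$ and $\omega'$ in $Z'$ with $d_Z(\omega,\delta)$ and $d_{Z'}(\omega',\delta)$ large. Note that $d_Z(\partial Z',\delta)$ and $d_{Z'}(\partial Z,\delta)$ are $O(1)$.

Any curve $\alpha$ disjoint from $\omega$ cuts $Z'$ and satisfies $d_{Z'}(\alpha,\partial Z)=O(1)$. If $\alpha$ does not cut $Z$, this holds because $\alpha$ crosses $\partial Z'$ and is disjoint from $\partial Z$. If it does cut $Z$, then $d_Z(\alpha,\partial Z')$ is large, so $\alpha$ crosses $\partial Z'$ and (P3) applies.

Suppose there were a path $\omega,\alpha,\alpha',\omega'$ of consecutively disjoint curves. Then $\alpha'$ could not cut $Z'$, and by symmetry $\alpha$ could not cut $Z$. But then $\alpha$ and $\alpha'$ would cross. So the path $\omega,\partial Y,\delta,\partial Y',\omega'$ is a geodesic. By Proposition~\ref{prop:negative}(3), the strata have no bottleneck in $\Teich(S)$.
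\end{example}

\begin{example}[No bounded set suffices]
If $\xi(S)\ge4$, there are disjoint domains $Y,Y'$ with distinct boundaries, each a one-holed torus or a disk with three punctures. Their complements $Z,Z'$ overlap. Choose curves $\omega$ in $Z$ and $\omega'$ in $Z'$ with $d_Z(\omega,\partial Z')$ and $d_{Z'}(\omega',\partial Z)$ large. As in Example~\ref{ex:four}, a curve disjoint from $\omega$ cuts $Z'$ and projects close to $\partial Z$, so it crosses $\omega'$. Thus $\omega$ and $\omega'$ fill, and Proposition~\ref{prop:negative}(1) applies.
\end{example}

\subsection{Excursions}\label{sec:excursions}

\begin{prop}\label{prop:excursion}
There is $B$ such that $d_U(z,[x,y]_U)\le B$ for every domain $U$, all $x,y\in\oT S$ and every $z\in[x,y]$.
\end{prop}

Put $e(x,z,y)=d(z,m(x,y,z))$. Since
\begin{equation}\label{eq:centroid}
d_U(z,m(x,y,z))=d_U(z,[x,y]_U)+O(1),
\end{equation}
the proposition is equivalent, by (P4), to a uniform bound on $e(x,z,y)$ for $z\in[x,y]$. We first need a combinatorial lemma.

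\begin{lem}\label{lem:segments}
There is $M_2$ such that if $V$ is a domain and the segments $[z_1,z_2]_V$ and $[x,y]_V$ are at least $M_2$ apart, then for every domain $U$ not disjoint from $V$,
\[ d_U(z_1,z_2)\le d_U(z_1,[x,y]_U)+d_U(z_2,[x,y]_U)+M_2. \]
\end{lem}
\begin{proof}
Suppose $U=V$. By thinness of quadrilaterals, $[z_1,z_2]_V$ lies in a uniform neighborhood of the two shortest segments from $z_1$ and $z_2$ to $[x,y]_V$. Some point of it is close to both, which gives the inequality.

Suppose $\partial U$ cuts $V$. Then $\pi_V(\partial U)$ is far from one of the two segments. By \eqref{eq:freeze}, either $d_U(z_1,z_2)\le M_1$ or $d_U(x,y)\le M_1$, and each implies the inequality.

The remaining case is $V\subsetneq U$. Since $d_V(z_i,x)$ and $d_V(z_i,y)$ exceed $M_1$, both $[z_i,x]_U$ and $[z_i,y]_U$ pass within $M_1$ of $\partial V$. By hyperbolicity, $d_U(z_i,\partial V)\le d_U(z_i,[x,y]_U)+O(1)$. Now add these inequalities for $i=1,2$.
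\end{proof}

We prove Proposition~\ref{prop:excursion} by induction, assuming it for all surfaces of smaller positive complexity. For a unit speed geodesic $\zeta$ and a compact interval $I$ in its domain, let
\[ \exc(I)=\sup\{e(\zeta(s),\zeta(t),\zeta(u)):s\le t\le u\text{ in }I\}. \]
Suppose there are geodesic segments $\zeta_n$ for which the value $R_n$ of $\exc$ on the whole domain tends to infinity.

Fix a nonprincipal ultrafilter. For the rest of this subsection, points, times, intervals, multicurves and domains are sequences indexed by $n$, and we drop the index. Statements are meant for almost every $n$, and limits are ultralimits. We write $a\succeq R$ if $\lim a/R>0$, so that either $a\succeq R$ or $a=o(R)$. We write $a=O(R)$ if $\lim a/R<\infty$. We also fix a threshold $K$, depending only on $S$, that is large compared with the constants above and the additive errors below.

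Call an interval $I$ {\em heavy} if $\exc(I)\succeq R$. The domain of $\zeta$ is heavy, and an interval containing a heavy interval is heavy. The first lemma is the comparison with a product geodesic.

\begin{lem}\label{lem:product}
If $[a,b]$ is heavy and $\gamma$ is a curve, then $f_\gamma(\zeta(a))\succeq R$ or $f_\gamma(\zeta(b))\succeq R$.
\end{lem}
\begin{proof}
Otherwise \eqref{eq:fellow} gives a constant speed geodesic $\hat\zeta\colon[a,b]\to\oS(\gamma)$ that is uniformly within $o(R)$ of $\zeta$. If $\gamma$ cuts a domain $U$, then $\pi_U\circ\hat\zeta$ stays within $O(1)$ of $\pi_U(\gamma)$. If not, $U$ lies in a component $V$ of $S\setminus\gamma$. The coordinate of $\hat\zeta$ in $\oT V$ is a geodesic, possibly constant, and it determines $\pi_U\circ\hat\zeta$ up to $O(1)$. The inductive hypothesis applies to this coordinate. So $e$ is uniformly bounded on ordered triples along $\hat\zeta$. The centroid is coarsely Lipschitz, so $\exc([a,b])=o(R)$, a contradiction.
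\end{proof}

Given a multicurve $\sigma$ cutting a domain $V$ and a point $z$, define the {\em level}
\[ h(p)=(p|z)^V_\sigma. \]
This function is $1$--Lipschitz on $\cC(V)$, vanishes at $\sigma$, and is coarsely Lipschitz along $\zeta$. By hyperbolicity, its values on $[p,q]_V$ lie between $h(p)$ and $h(q)$, up to $O(1)$.

\begin{lem}\label{lem:deep}
Suppose $d(z,\oS(\sigma))\succeq R$. There are a domain $V$ cut by $\sigma$, a constant $c>0$ and a sequence $k\to\infty$ such that every point $p$ with $h(p)\le k$ satisfies $d(p,z)\ge cR$. In particular $h(z)>k$.
\end{lem}
\begin{proof}
For a domain $V$, let $\rho(V)$ be the sum of $[d_U(\sigma,z)]_K$ over the domains $U\subseteq V$ cut by $\sigma$. By (P4), $\rho(S)\succeq R$. Choose $V$ of least complexity with $\rho(V)\succeq R$. Then
\[ \eta=1+\sup_{V'\subsetneq V}\rho(V')=o(R). \]
Choose integers $k\to\infty$ with $k\eta=o(R)$.

Let $v_0,\dots,v_l$ be the vertices of $[\sigma,z]_V$, so that $h(v_i)=i$. By (P3), each $U\subsetneq V$ that contributes to $\rho(V)$ lies in a component of some $V\setminus v_i$. Those for which this happens with $i\le3k$ contribute at most $2(3k+1)\eta=o(R)$. It follows that $l>3k$.

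Let $h(p)\le k$. For each remaining $U\subsetneq V$, the level of $\partial U$ is at least $3k-O(1)$, whereas levels on $[\sigma,p]_V$ are at most $k+O(1)$. By \eqref{eq:freeze}, $d_U(\sigma,p)\le M_1$, and so $d_U(p,z)\ge\frac12d_U(\sigma,z)$. Also $d_V(p,z)\ge l-k\ge l/2$. Hence
\[ \sum_U[d_U(p,z)]_{K_0}\ge\tfrac12\rho(V)-o(R), \]
uniformly in $p$. Now apply (P4).
\end{proof}

Suppose $z=\zeta(t)$ in Lemma~\ref{lem:deep}. If $a\le t\le b$, the level of the centroid of $\zeta(a),\zeta(t),\zeta(b)$ is at most $\max\{h(\zeta(a)),h(\zeta(b))\}+O(1)$. Therefore
\begin{equation}\label{eq:heavy}
h(\zeta(a)),\,h(\zeta(b))\le\tfrac k2+O(1)\quad\Longrightarrow\quad[a,b]\text{ is heavy}.
\end{equation}

\begin{lem}\label{lem:persist}
Let $t\in I$, and let $\gamma$ be a curve with $f_\gamma(\zeta(t))\succeq R$. There are a domain $U$ cut by $\gamma$ and an interval $J$, with $t\in J\subseteq I$, such that:
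\begin{enumerate}[(1)]
\item If a domain $W$ is not cut by $\gamma$ and is not disjoint from $U$, then $\pi_W(\zeta(J))$ has diameter at most $M_1$.
\item Each endpoint of $J$ is an endpoint of $I$ or lies at distance $\succeq R$ from $t$. If $J$ contains no endpoint of $I$, then $J$ is heavy.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:deep} to $\gamma$ and $\zeta(t)$, and call the resulting domain $U$. Let $J$ be the closure of the largest subinterval of $I$ about $t$ on which $h\circ\zeta>k/2$. At an endpoint of $J$ that is not an endpoint of $I$, the level is $k/2+O(1)$. So (2) follows from Lemma~\ref{lem:deep} and \eqref{eq:heavy}.

In (1), $U$ is not contained in $W$, because $\gamma$ cuts $U$. Hence $\partial W$ cuts $U$. It is disjoint from $\gamma$, so its level is $O(1)$. For $a,b\in J$, levels on $[\zeta(a),\zeta(b)]_U$ are at least $k/2-O(1)$. Now apply \eqref{eq:freeze}.
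\end{proof}

If $\gamma$ is a component of $\partial W$, then $W$ satisfies the hypotheses of (1), since $\gamma$ cuts $U$. We will use this twice in the next proof.

Say that an interval $I$ is {\em confined} by a multicurve $\sigma$ if
\[ \sup_{a,b\in I}\ \sum_{U\text{ cut by }\sigma}[d_U(\zeta(a),\zeta(b))]_K=O(R). \]
A pants decomposition cuts every domain. So by (P4), an interval confined by a pants decomposition has length $O(R)$.

\begin{lem}\label{lem:heavy}
Let $I$ be heavy. Then:
\begin{enumerate}[(1)]
\item The length of $I$ is not $O(R)$.
\item Some heavy subinterval of $I$ is confined by a nonempty multicurve.
\item $I$ contains three heavy subintervals with disjoint interiors.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $s\le t\le u$ in $I$ with $e(\zeta(s),\zeta(t),\zeta(u))\succeq R$. Apply Lemma~\ref{lem:deep} with $z=\zeta(t)$ and with $\sigma$ the set of nodes of the centroid. We obtain $V,h,k,c$, and the levels of $\zeta(s)$ and $\zeta(u)$ are $O(1)$. For $0\le j\le k/2$ put
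\[ a_j=\inf\{\tau\in[s,t]:h(\zeta(\tau))\ge j\},\qquad b_j=\sup\{\tau\in[t,u]:h(\zeta(\tau))\ge j\}. \]
The levels at these times are $j+O(1)$. On $[s,a_j]$ and $[b_j,u]$ the level is at most $j+O(1)$.

(1) Suppose $|I|=O(R)$ and let $N=\lfloor\sqrt k\rfloor$. By the pigeonhole principle there is $j\le k/2-N$ with
\[ (a_{j+N}-a_j)+(b_j-b_{j+N})=o(R). \]
The segments $[\zeta(a_j),\zeta(b_j)]_V$ and $[\zeta(a_{j+N}),\zeta(b_{j+N})]_V$ are at least $N-O(1)$ apart. If $V=S$, then Lemma~\ref{lem:segments} and \eqref{eq:compare} give $b_j-a_j=d(\zeta(a_j),\zeta(b_j))=o(R)$. This contradicts $t-a_j\ge cR$.

If $V\ne S$, let $\gamma$ be a component of $\partial V$. The interval $[a_j,b_j]$ is heavy by \eqref{eq:heavy}. By Lemma~\ref{lem:product} and symmetry, we may assume $f_\gamma(\zeta(a_j))\succeq R$. The interval given by Lemma~\ref{lem:persist} at the time $a_j$ contains $a_{j+N}$. So $d_V(\zeta(a_j),\zeta(a_{j+N}))\le M_1$, although the levels of these points differ by $N-O(1)$.

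(2) Let $J$ be the closure of the largest subinterval of $[s,u]$ about $t$ on which $h\circ\zeta>k/2$. It is heavy by \eqref{eq:heavy}. For $a,b\in J$, the segments $[\zeta(a),\zeta(b)]_V$ and $[\zeta(s),\zeta(u)]_V$ are at least $k/2-O(1)$ apart. Let $m_a$ be the centroid of $\zeta(s),\zeta(a),\zeta(u)$, and define $m_b$ in the same way. By Lemma~\ref{lem:segments} and \eqref{eq:centroid},
\[ d_U(\zeta(a),\zeta(b))\le d_U(\zeta(a),m_a)+d_U(\zeta(b),m_b)+O(1) \]
for every domain $U$ not disjoint from $V$. By the definition of $R$, both $d(\zeta(a),m_a)$ and $d(\zeta(b),m_b)$ are at most $R$. So \eqref{eq:compare} shows that $J$ is confined by any maximal multicurve in $V$. In view of (1), this also shows that $V\ne S$.

(3) Let $\gamma$ be a component of $\partial V$. By \eqref{eq:heavy}, $[a,b]$ is heavy whenever $a\in[s,a_{k/2}]$ and $b\in[b_{k/2},u]$. Apply Lemma~\ref{lem:product} to times $a,b$ that minimize $f_\gamma\circ\zeta$ on these two intervals. By symmetry, we may assume that the minimum on $[s,a_{k/2}]$ is $\succeq R$.

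Put $\tau_i=a_{ik/12}$ for $0\le i\le6$. For $i=1,3,5$, apply Lemma~\ref{lem:persist} to the time $\tau_i$ in $[\tau_{i-1},\tau_{i+1}]$. The resulting interval has bounded projection to $V$, so it contains neither $\tau_{i-1}$ nor $\tau_{i+1}$. Hence it is heavy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:excursion}]
Choose a multicurve $\sigma$ with as many components as possible that confines some heavy interval $I$. By Lemma~\ref{lem:heavy}, $\sigma$ is neither empty nor a pants decomposition. So some component $F$ of $S\setminus\sigma$ is a domain, and $F$ has a boundary curve $\gamma\in\sigma$.

Take three heavy subintervals of $I$ with disjoint interiors. By Lemma~\ref{lem:product}, an endpoint $t$ of the middle one satisfies $f_\gamma(\zeta(t))\succeq R$. Let $U$ and $J\subseteq I$ be given by Lemma~\ref{lem:persist}. If $J$ contains an endpoint of $I$, then it contains one of the two outer subintervals. So $J$ is heavy in every case.

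Since $\gamma$ cuts $U$, either $F\subset U$ or $\partial U$ cuts $F$. In the first case let $\alpha$ be any curve in $F$. In the second let $\alpha=\pi_F(\partial U)$, which lies in a regular neighborhood of $\partial U\cup\partial F$. In both cases, no domain in $F$ that is cut by $\alpha$ is disjoint from $U$.

Now let $W$ be a domain cut by $\sigma\cup\alpha$ but not by $\sigma$. It lies in $F$ and is cut by $\alpha$. By Lemma~\ref{lem:persist}(1), $\pi_W(\zeta(J))$ has diameter at most $M_1<K$. Thus $\sigma\cup\alpha$ confines the heavy interval $J$, contrary to the choice of $\sigma$.
\end{proof}

We will use the proposition in the following form. Expanding the definitions gives
\[ (x|z)^U_p+(y|z)^U_p=d_U(p,z)+(x|y)^U_p-(x|y)^U_z, \]
and $(x|y)^U_z\le d_U(z,[x,y]_U)$. So for $z\in[x,y]$, any domain $U$, and any point or multicurve $p$ that projects to $U$,
\begin{equation}\label{eq:oneside}
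d_U(p,z)\le(x|z)^U_p+(y|z)^U_p+B.
\end{equation}

\subsection{Estimates for twisting}\label{sec:twist}

Bounded subsets of $\oT S$ fail to be relatively compact because of Dehn twisting. To control it, we remove the length bound from Theorem~\ref{thm:modami}.

\begin{prop}\label{prop:twist}
For each $\ep>0$ there is $N(\ep)$ such that if $f_\delta\ge\ep$ along a geodesic $[x,y]\subset\oT S$, then $d_\delta(x,y)\le N(\ep)$.
\end{prop}

By the collar lemma, we can fix $\ep_*>0$ so that a curve of length at most $\ep_*$ lies in the base of every Bers marking.

\begin{lem}\label{lem:near}
For each $\ep\in(0,\ep_*)$ there is $N$ such that if $\ep\le\ell_\delta\le\ep_*$ along $[x,y]\subset\Teich(S)$, then $d_\delta(x,y)\le N$.
\end{lem}
\begin{proof}
Constants in this proof may depend on $\ep$. At every point of the segment, the transversal to $\delta$ in the Bers marking has length at most some $L$; see for example \cite[Theorem 2.3]{blmr}.

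We first compare Hessians. For a harmonic Beltrami differential $\nu$, lifted to the hyperbolic plane, put
\[ \phi(w)=\int_{\mathbb H}|\nu(w')|^2e^{-2d_{\mathbb H}(w,w')}\,dA(w'). \]
This function descends to the surface, and the triangle inequality gives $\phi(w_1)\le e^{2d_{\mathbb H}(w_1,w_2)}\phi(w_2)$. The integral of $e^{-2d_{\mathbb H}(w',\cdot)}$ along a complete geodesic $\tilde\gamma$ is comparable to $e^{-2d_{\mathbb H}(w',\tilde\gamma)}$. So by unfolding and Theorem~\ref{thm:wolpert}, $\Hess\ell_\gamma(\nu,\nu)$ is comparable to $\int_\gamma\phi\,ds$, with universal constants.

Suppose $\beta$ crosses $\delta$ and has length at most $L+1$. Then every point of $\beta$ is within $L+1+\ep_*$ of every point of $\delta$. Since $\ell_\delta\ge\ep$, there is a constant $\Lambda$ with
\begin{equation}\label{eq:hess}
\Hess\ell_\beta\le\Lambda\Hess\ell_\delta.
\end{equation}

Choose $\Delta>0$ with $2\sqrt{(L+1)\Lambda\Delta}+\Lambda\Delta<1$. As $\ell_\delta$ is convex, we can cut $[x,y]$ into boundedly many pieces, on each of which $\ell_\delta$ is monotone and varies by at most $\Delta$. Parametrize one piece by $\zeta\colon[0,T]\to\Teich(S)$ so that $F=\ell_\delta\circ\zeta$ is increasing. Let $\beta$ be the transversal to $\delta$ at $\zeta(0)$ and put $G=\ell_\beta\circ\zeta$.

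Suppose $G\le L+1$ on $[0,t]$. Since $F'(0)\ge0$, we have $\int_0^t(t-s)F''(s)\,ds\le\Delta$. So \eqref{eq:hess} gives
\[ G(t)\le G(0)+tG'(0)+\Lambda\Delta. \]
If $G'(0)>0$, then convexity of $G$, Theorem~\ref{thm:wolpert} and \eqref{eq:hess} give
\[ G'(0)^2\le G'(s)^2\le2(L+1)\Lambda F''(s)\qquad(0\le s\le t). \]
Multiplying by $t-s$ and integrating yields $tG'(0)\le2\sqrt{(L+1)\Lambda\Delta}$. In either case $G(t)<L+1$.

By continuity, $G<L+1$ on all of $[0,T]$. At $\zeta(T)$, both $\beta$ and the transversal to $\delta$ have bounded length, so they have bounded intersection number. By (P1), $d_\delta(\zeta(0),\zeta(T))$ is bounded. Summing over the pieces proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
By (P2) and \eqref{eq:fellow} we may move $x$ and $y$ slightly into $\Teich(S)$, at the cost of halving $\ep$. We may also take $\ep$ so small that $f_\delta\le\ep$ implies $\ell_\delta\le\ep_*$. By (P4) there is $R_0$ such that if $f_\delta(z)\ge R_0$, then $d_U(\delta,z)>2M_1+B$ for some domain $U$ cut by $\delta$. Since $f_\delta$ is convex, it is enough to treat two cases.
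\medskip

\noindent{\bf Case 1.} $f_\delta\ge R_0$ along $[x,y]$.

Let $z\in[x,y]$ and choose $U$ as above. By \eqref{eq:oneside}, one of $(x|z)^U_\delta$ and $(y|z)^U_\delta$ exceeds $M_1$. So $\delta$ is more than $M_1$ from $[x,z]_U$ or from $[y,z]_U$. By \eqref{eq:freeze}, $\pi_\delta(z)$ is within $M_1$ of $\pi_\delta(x)$ or of $\pi_\delta(y)$. This holds for every $z$, so (P2) and connectedness give $d_\delta(x,y)\le2M_1+C_0$.
\medskip

\noindent{\bf Case 2.} $\ep\le f_\delta\le R_0$ along $[x,y]$.

After cutting the segment into a number of pieces bounded in terms of $\ep$, we may assume that $a\le f_\delta\le a+\ep/2$ along it, for some $a\ge\ep$. We slide it toward the stratum. Let $x'$ and $y'$ be the points with $f_\delta=\ep$ on the shortest segments from $x$ and $y$ to $\oS(\delta)$. They lie in $\Teich(S)$ by non-refraction.

Both $d(x,x')$ and $d(y,y')$ are at most $a-\ep/2$. By \eqref{eq:fellow}, $f_\delta\ge\ep/2$ along $[x',y']$, and by convexity $f_\delta\le\ep$ there. So $\ep^2/8\pi\le\ell_\delta\le\ep_*$ along $[x',y']$, and Lemma~\ref{lem:near} bounds $d_\delta(x',y')$. The segments $[x,x']$ and $[y,y']$ have length at most $R_0$, and $\ell_\delta\ge\ep^2/2\pi$ along them. So Theorem~\ref{thm:modami} bounds $d_\delta(x,x')$ and $d_\delta(y,y')$.
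\end{proof}

\subsection{A criterion for bottlenecks}\label{sec:shadows}

For $A\subset\oT S$ and $M>0$, define the {\em shadow}
\[ \Omega_M(A)=\{z\in\oT S:(a|z)^W_o>M\text{ for some }a\in A\text{ and some subsurface }W\}. \]
It is understood that $\pi_W(a)$ and $\pi_W(z)$ are defined. The {\em nonannular shadow} is defined in the same way, using only domains. Shadows resemble the neighborhoods of boundary points in \cite{dhs}.

Suppose $\Omega_M(A)\cap\Omega_M(A')=\emptyset$. Since $(a|z)_o^W\le d_W(o,z)=(z|z)_o^W$, a point of $A'$ in $\Omega_M(A)$ would also be in $\Omega_M(A')$. Therefore
\begin{equation}\label{eq:apart}
\Omega_M(A)\cap\big(A'\cup\Omega_M(A')\big)=\emptyset,
\end{equation}
and likewise with $A$ and $A'$ exchanged. Put $M'=M+2C_0$, $O=A\cup\Omega_{M'}(A)$ and $O'=A'\cup\Omega_{M'}(A')$.

\begin{thm}\label{thm:criterion}
If $\Omega_M(A)$ and $\Omega_M(A')$ are disjoint for some $M$, then $A$ and $A'$ have a bottleneck $\cK$. Moreover, every geodesic from $A$ to $A'$ has a subsegment in $\cK$, possibly a point, which starts in $\overline O$ and ends in $\overline{O'}$.

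If only the nonannular shadows are disjoint, then some bounded set meets every geodesic from $A$ to $A'$.
\end{thm}
\begin{proof}
Let $\cK$ be the closure of the set of points $z$ such that
\begin{enumerate}[(a)]
\item $d_U(o,z)\le2M'+B$ for every domain $U$, and
\item $d_\delta(o,z)\le M'+N(\ep)$ for every curve $\delta$ and every $\ep>0$ with $f_\delta(z)\ge\ep$.
\end{enumerate}

To see that $\cK$ is compact, let $z_n$ satisfy (a) and (b). Suppose infinitely many curves occur as base curves of the $z_n$. By Lemma~\ref{lem:infinite}, along a subsequence there is a subsurface $W$, cut by a base curve of each $z_n$, with $d_W(o,z_n)\to\infty$. By (a), $W$ is an annulus. Its core $\delta$ crosses a base curve, so the collar lemma bounds $f_\delta(z_n)$ from below. This contradicts (b).

We may therefore assume that the base is a fixed pants decomposition and that the lengths of its curves converge. For each curve whose limiting length is positive, (b) bounds the Fenchel-Nielsen twist. So a subsequence converges in extended Fenchel-Nielsen coordinates, that is, in $\oT S$.

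Now let $x\in A$ and $y\in A'$. We claim that a point $z\in[x,y]$ outside $\Omega_{M'}(A)\cup\Omega_{M'}(A')$ lies in $\cK$. Condition (a) follows from \eqref{eq:oneside}. For (b), suppose $f_\delta(z)\ge\ep$. By convexity, $f_\delta\ge\ep$ along $[x,z]$ or along $[z,y]$, say the former. Proposition~\ref{prop:twist} gives
\[ d_\delta(o,z)\le(x|z)^\delta_o+d_\delta(x,z)\le M'+N(\ep). \]

Parametrize $[x,y]$ by $\zeta$, and put
\[ s=\sup\zeta^{-1}(O),\qquad u=\inf\{t\ge s:\zeta(t)\in O'\}. \]
If $s<u$, the claim applies to every point of $\zeta((s,u))$, so $\zeta([s,u])\subset\cK$. If $s=u$, then $z=\zeta(s)$ lies in $\overline O\cap\overline{O'}$. Were $z$ in $\Omega_{M'}(A)$, then by (P2) a neighborhood of $z$ would lie in $\Omega_M(A)$. This neighborhood meets $O'$, contradicting \eqref{eq:apart}. By symmetry $z\notin\Omega_{M'}(A')$, so again $z\in\cK$.

With nonannular shadows, the same argument finds a point of $[x,y]$ satisfying (a). Such points form a bounded set by (P4).
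\end{proof}

\subsection{Strata and rays}\label{sec:final}

A {\em bridge} between multicurves $\omega$ and $\omega'$ is a pair $(\alpha,\alpha')$ of disjoint curves, with $\alpha$ free for $\omega$ and $\alpha'$ free for $\omega'$.

\begin{thm}\label{thm:strata}
Let $\omega$ and $\omega'$ be multicurves that fill $S$.
\begin{enumerate}[(1)]
\item If there is no bridge, then $\cS(\omega)$ and $\cS(\omega')$ have a bottleneck.
\item If each curve disjoint from $\omega$ fills $S$ together with each curve disjoint from $\omega'$, then they have a bottleneck in $\Teich(S)$.
\item If there are infinitely many bridges, then they have no bottleneck.
\item Some bounded set meets every geodesic between them if and only if no domain in the complement of $\omega$ is disjoint from a domain in the complement of $\omega'$.
\end{enumerate}
\end{thm}

When the number of bridges is finite and positive, part (4) provides a bounded set. We do not determine whether it can be taken to be compact.

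\begin{proof}
Put $A=\oS(\omega)$ and $A'=\oS(\omega')$. By (P1) there is $C_1$, depending on $o,\omega,\omega'$, that bounds $d_W(o,\omega)$ and $d_W(o,\omega')$ whenever they are defined. Take $M$ large compared with $C_1$. Since $\omega$ and $\omega'$ fill, every subsurface is cut by at least one of them.

Suppose $(a|z)^W_o>M$ with $a\in A$. Then $d_W(o,a)>M$, so by (P2) the multicurve $\omega$ does not cut $W$. Also $W$ is not an annulus about a component of $\omega$, since $\pi_W(a)$ is defined. Thus
\begin{equation}\label{eq:free}
\text{every curve in $W$ is free for $\omega$, and $\omega'$ cuts $W$.}
\end{equation}
The symmetric statement holds for $A'$.

(1) Suppose $z$ lies in both $\Omega_M(A)$ and $\Omega_M(A')$, through subsurfaces $W$ and $W'$. Then $d_W(o,z)$ and $d_{W'}(o,z)$ exceed $M$. By \eqref{eq:free}, $W$ and $W'$ are not nested. They are not disjoint, because there is no bridge. So they overlap, and by (P3) and symmetry we may assume $d_W(z,\partial W')\le M_0$. The multicurves $\partial W'$ and $\omega'$ are disjoint and both cut $W$. Hence $d_W(o,z)\le C_1+O(1)$, a contradiction. So the shadows are disjoint and Theorem~\ref{thm:criterion} applies.

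(2) The hypothesis rules out bridges, so the shadows are disjoint. Suppose that a sequence of geodesics from $A$ to $A'$ eventually misses every compact subset of $\Teich(S)$. After passing to a subsequence, the subsegments given by Theorem~\ref{thm:criterion} converge to a segment that misses $\Teich(S)$. By non-refraction this segment lies in $\oS(\delta)$ for some curve $\delta$. So there are points $z\in O$ and $z'\in O'$ which both have $\delta$ as a base curve.

We claim that $\delta$ is disjoint from some curve $\alpha$ that is disjoint from $\omega$. If $z\in A$, take $\alpha=\delta$. Otherwise $(a|z)^W_o>M'$ for some $a\in A$ and some $W$. If $\delta$ cut $W$, we would have $d_W(z,z')\le2C_0$ and hence $z'\in\Omega_M(A)$, contrary to \eqref{eq:apart}. So by \eqref{eq:free} we may take any curve in $W$ as $\alpha$.

In the same way, $\delta$ is disjoint from some curve $\alpha'$ that is disjoint from $\omega'$. Then $\alpha$ and $\alpha'$ do not fill, a contradiction.

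(3) By symmetry, we may choose bridges $(\alpha_n,\alpha_n')$ with the $\alpha_n$ distinct. An infinite family of curves fills a union of subsurfaces, at least one of which is a domain. If $\alpha_n'$ is a fixed curve $\alpha'$ along a subsequence, the corresponding $\alpha_n$ thus give a domain cut by neither $\omega$ nor $\alpha'$, and Proposition~\ref{prop:negative}(2) applies.

Otherwise we may assume that the $\alpha'_n$ are distinct and, by Lemma~\ref{lem:infinite}, that $d_W(o,\alpha_n)\to\infty$ for some subsurface $W$. The $\alpha_n$ are disjoint from $\omega$ and cut $W$, so $W$ satisfies \eqref{eq:free}. As $\alpha'_n$ is disjoint from both $\alpha_n$ and $\omega'$, it does not cut $W$ for large $n$. Let $\alpha$ be a curve in $W$. The $\alpha'_n$ with $n$ large give a domain cut by neither $\omega'$ nor $\alpha$. Now apply Proposition~\ref{prop:negative}(2) with $\omega$ and $\omega'$ exchanged.

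(4) One direction is Proposition~\ref{prop:negative}(1). For the other, the proof of (1) shows that the nonannular shadows are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A bridge between two curves gives a path of length at most three between them in $\cC(S)$. A failure of the hypothesis of Theorem~\ref{thm:strata}(2) gives a path of length at most four. This proves the existence statements. Examples~\ref{ex:three} and~\ref{ex:four} prove sharpness.
\end{proof}

We finish with the application to rays. It extends the existence statement of \cite[Theorem 1.3]{bmm1} from recurrent rays to all rays with minimal filling ending lamination. We do not claim that the geodesic is strongly asymptotic to either ray.

\begin{thm}\label{thm:rays}
Let $r$ be a WP ray whose ending lamination $\lambda$ is minimal and filling, and let $r'$ be an infinite WP ray with a different ending lamination. Then $r$ and $r'$ have a bottleneck. Moreover, some bi-infinite geodesic in $\Teich(S)$ is asymptotic to $r$ in one direction and to $r'$ in the other.
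\end{thm}
\begin{proof}
No curve has bounded length along $r$, and every ending measure of $r$ is supported on $\lambda$. So $\pi_S(r(t))$ converges to $\lambda$. The set $\pi_S(r')$ does not accumulate at $\lambda$, since otherwise the ending lamination of $r'$ would contain $\lambda$ and hence equal it. Below, Gromov products without a superscript are taken in $\cC(S)$ and based at $o$.

We make two observations about proper subsurfaces $W$. First, if $(a|z)^W_o>M_1$, then \eqref{eq:freeze} puts $\partial W$ within $M_1$ of both $[o,a]_S$ and $[o,z]_S$. Hence
\begin{equation}\label{eq:far}
d_S(o,\partial W)\le(a|z)+O(1).
\end{equation}
Second, if $\pi_S(z_n)\to\lambda$ and $d_S(o,\partial W_n)$ is bounded, then $d_{W_n}(o,z_n)$ is bounded. Indeed, for a fixed large $T$ and all large $n$, the segment $[r(T),z_n]_S$ is far from $\partial W_n$. So $d_{W_n}(r(T),z_n)\le M_1$ by \eqref{eq:freeze}, and $d_{W_n}(o,r(T))$ is bounded by (P1).

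Suppose that $z_n\in\Omega_n(r)\cap\Omega_n(r')$ for every $n$, through points $a_n\in r$ and $a'_n\in r'$ and subsurfaces $W_n$ and $W'_n$. Since $d_{W_n}(o,a_n)>n$, the $a_n$ leave every compact set, so $\pi_S(a_n)\to\lambda$. Pass to a subsequence along which either $W_n=S$ always or $W_n\ne S$ always. In the first case $(a_n|z_n)\to\infty$. In the second case $d_S(o,\partial W_n)\to\infty$ by the second observation applied to $a_n$, and $(a_n|z_n)\to\infty$ by \eqref{eq:far}. Thus $\pi_S(z_n)\to\lambda$.

It follows that $(a'_n|z_n)$ is bounded. So $W'_n\ne S$ for large $n$, and $d_S(o,\partial W'_n)$ is bounded by \eqref{eq:far}. The second observation now bounds $d_{W'_n}(o,z_n)$, although this exceeds $n$. Hence the shadows are disjoint for some $M$, and Theorem~\ref{thm:criterion} gives a bottleneck.

Choose a point of the bottleneck on each segment $[r(n),r'(n)]$. Along a subsequence these points converge, and the segments converge to a line asymptotic to $r$ and $r'$. If the line met some $\oS(\delta)$, it would lie in $\oS(\delta)$ by non-refraction. Then $\pi_S(r)$ would be bounded, which it is not. So the line lies in $\Teich(S)$.
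\end{proof}

\end{document}
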